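\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[The Fixed-Point Theorem for Hawkes Population Processes]{A Short Proof of the Fixed-Point Theorem for Multivariate Hawkes Population Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Karim, Laeven and Mandjes on the joint transform of a general multivariate Hawkes population process and its intensity.
The transform formula, the fixed-point equation and the convergence of the iteration all follow from one application of the Poisson product formula.
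The $n$-th iterate is the mean of a product over a cluster cut at generation $n$, and cutting a finite cluster late enough changes nothing.
No estimate on the fixed-point mapping is needed, and the error bound is uniform in time.
The accompanying power-law asymptotics follow from a second exact identity, obtained by counting the events of a cluster in two ways.
We also correct some formulas in the original statements.
\end{abstract}

\maketitle

\section{Introduction}

An infection, a default or an earthquake makes further events of its kind more likely, both where it occurred and elsewhere.
Multivariate Hawkes processes (\cite{H71}) model this feedback by letting each event raise the arrival intensities of all components.
If each arrival stays in the system for a random time, one obtains a population process $\bm Q(\cdot)$ with arrival intensity $\bm\lambda(\cdot)$.
For general decay functions this pair is not Markovian.

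The main result of Karim, Laeven and Mandjes \cite{KLM} determines its law at any time $t$.
It consists of three statements, found in Sections 3.2 and 4.2 of their paper:
the joint transform of $(\bm Q(t),\bm\lambda(t))$ is an explicit function of the transforms of single clusters;
the cluster transforms form a fixed point of a mapping $\phi$;
and the iterates of $\phi$ converge to this fixed point from any initial transform.
The first two are proved there by separate conditioning arguments.
The third uses the invariance of a space of transforms, the continuity of $\phi$, an iterated Lipschitz estimate, and L\'evy's continuity theorem.

In this paper, we prove the three statements together, as Theorem~\ref{thm:main}.
Instead of estimating the iterates of $\phi$, we compute them.
The starting point enters the $n$-th iterate only through the $n$-th generation of a cluster, and this generation is eventually empty.
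All four analytic steps just listed therefore disappear.
What remains is the exponential series and the finiteness of the clusters.
The conclusion is also stronger: any measurable starting point bounded by one is allowed, and the cluster transforms are approximated geometrically fast, uniformly in time and in the transform arguments.

We then turn to the asymptotic theorem of \cite[Section 5.2]{KLM}, on power-law intensity jumps.
The original argument posits a fractional expansion of the cluster transforms and matches its terms.
We replace it by an exact formula for the remainder of the Laplace transform (Lemma~\ref{lem:identity}), to which dominated convergence applies.
Both original statements need corrections, which Remarks~\ref{rem:phi} and~\ref{rem:tail} justify by examples.

The earlier work on which we draw falls into three groups.
First, the cluster representation and the first-generation equation for the transform are due to Hawkes and Oakes \cite{HO74}.
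The equation is derived for multivariate counts in \cite[Theorem 3.1]{ER19}, for univariate population processes in \cite{KSBM18}, and for excitation depending on the sojourn times in \cite{BLM23}.
Treating the immigrants as children of an ancestor labelled $0$ is a device used for the counting process in \cite{VSS25}.
We give this ancestor a mark, so that it accounts for the base rates in $\bm\lambda(t)$ as well.

Second, reading iterates as generations is a classical idea in branching processes \cite{Ha63}.
Hawkes clusters truncated at a generation appear in \cite{MR05,GWZ26}, alongside analytic estimates for the iteration.
Our proof places an arbitrary starting point on the last generation, and lets this replace the estimates altogether.
A different route to transform formulas goes through exponential martingales or affine Volterra equations; see \cite{B16,HX24,KK26}.

Third, the study of tails through the remainder of a Laplace transform goes back to \cite{BD74,DT80}, and was applied to univariate Hawkes populations in \cite{KSBM18}.
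Lemma~\ref{lem:identity} is in that tradition.
For the tails of entire clusters, see \cite{BCW23,BLWZ25}.

Section~\ref{sec:model} sets up the model.
Section~\ref{sec:fixed} proves the main theorem, Section~\ref{sec:tail} treats the tails, and Section~\ref{sec:concl} concludes.
The Appendix shows that the transform formula does not depend on the equivalence of the two usual definitions of a Hawkes process.

\section{Model and Cluster Structure}\label{sec:model}

This section recalls the model of \cite{KLM} and writes the whole process as a single cluster.
We put $[d]=\{1,\dots,d\}$, $0^0=1$ and $(g*f)(u)=\int_0^u g(v)f(u-v)\dd v$.

\subsection{Definition}

The data are base rates $\lambda_{j,\infty}>0$, integrable decay functions $g_{mj}:\rr_+\to\rr_+$, random jump sizes $B_{mj}\geqslant0$, and random sojourn times $J_j\in[0,\infty]$, for $m,j\in[d]$.
An event $e$ has a time $T_e$, a component $j_e$, and a \emph{mark} $(J_e,B_{1,e},\dots,B_{d,e})$.
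If $j_e=j$, the entries of the mark are drawn independently, with the laws of $J_j,B_{1j},\dots,B_{dj}$.
The system starts empty at time $0$. The intensity and the population of component $i$ are
\begin{equation}\label{eq:model}
\lambda_i(t)=\lambda_{i,\infty}+\sum_{T_e<t}B_{i,e}\,g_{ij_e}(t-T_e),
\qquad
Q_i(t)=\sum_{T_e\leqslant t}\bm 1_{\{j_e=i,\ J_e>t-T_e\}}.
\end{equation}
As in \cite{KLM}, we assume \emph{stability}: the matrix $H$ with entries $H_{mj}=\ee[B_{mj}]\int_0^\infty g_{mj}(v)\dd v$ has spectral radius less than one.

\subsection{Cluster representation with a common ancestor}

The theorem of \cite{KLM} is stated in terms of the cluster construction of this process, which we take as our definition.
Add a component $0$, with
\[
B_{m0}\equiv\lambda_{m,\infty},\qquad g_{m0}\equiv1\quad(m\in[d]),\qquad J_0\equiv0 .
\]

\begin{definition}[\textsc{Cluster}]\label{def:cluster}
A cluster of component $j\in\{0,\dots,d\}$ starts from one event $o$ in component $j$ at time $0$.
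Each event $e$ draws its mark. Given the mark, it has children in the components $m\in[d]$ according to independent Poisson processes with rates $B_{m,e}\,g_{mj_e}(\,\cdot-T_e)$ on $(T_e,\infty)$.
The children repeat this independently.
To \emph{observe the cluster at time $u$} is to keep the events with $T_e\leqslant u$, recording their components, marks, parents and ages $u_e=u-T_e$.
We write $\cC$ for the observed cluster, $\pp_{j,u}$ for its law, and $\cZ_n$ for its $n$-th generation, with $\cZ_0=\{o\}$.
\end{definition}

By construction, given $\cZ_1$ and the mark of $o$, the subclusters $\cC_c$ of the children $c\in\cZ_1$ are independent with laws $\pp_{j_c,u_c}$.
The population and the intensity generated by a cluster are
\[
S_i^{\bm Q}=\sum_{e\in\cC}\bm 1_{\{j_e=i,\ J_e>u_e\}},
\qquad
S_i^{\bm\lambda}=\sum_{e\in\cC}B_{i,e}\,g_{ij_e}(u_e),\qquad i\in[d].
\]
Under $\pp_{j,u}$ with $j\in[d]$, these are the variables $S^{\bm Q}_{i\leftarrow j}(u)$ and $S^{\bm\lambda}_{i\leftarrow j}(u)$ of \cite{KLM}.
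Under $\pp_{0,t}$, the children of $o$ are the usual immigrants, and $o$ itself contributes $\lambda_{i,\infty}$ to $S_i^{\bm\lambda}$.
Almost surely no other event has age exactly $0$, so $S_i^{\bm Q}$ and $S_i^{\bm\lambda}$ are then $Q_i(t)$ and $\lambda_i(t)$.

An event in component $j\in[d]$ has on average $H_{mj}$ children in component $m$ over all time. Hence
\begin{equation}\label{eq:size}
\pp_{j,u}(\cZ_n\neq\emptyset)\leqslant\ee_{j,u}|\cZ_n|\leqslant\sum_{m=1}^d(H^n)_{mj},\qquad j\in[d].
\end{equation}
By stability, the right-hand side decays geometrically, so $\cC$ has finite mean size.
This also holds for $j=0$, since the mean number of immigrants by time $u$ is finite.

\section{Joint Transform and Fixed Point}\label{sec:fixed}

In this section we state and prove the main theorem, and then comment on its scope.

\subsection{Characterization and convergence}

Fix $\bm s\in\rr_+^d$ and $\bm z\in[-1,1]^d$, and put $z_0=1$.
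The cluster transforms $\cG=(\cG_0,\dots,\cG_d)$ are
\[
\cG_j(u)=\ee_{j,u}\Big[\prod_{i=1}^d z_i^{S_i^{\bm Q}}e^{-s_iS_i^{\bm\lambda}}\Big].
\]
Let $\mathbb F$ be the set of measurable functions $f=(f_0,\dots,f_d):\rr_+\to[-1,1]^{d+1}$.
For an event $e$, we abbreviate $f(e)=f_{j_e}(u_e)$.
Define $\phi:\mathbb F\to\mathbb F$ by
\begin{equation}\label{eq:phi}
\phi(f)_j(u)=\ee\Big[z_j^{\bm 1_{\{J_j>u\}}}\Big]\prod_{m=1}^d
\ee\Big[\exp\Big(-B_{mj}\big\{s_m\,g_{mj}(u)+\big(g_{mj}*(1-f_m)\big)(u)\big\}\Big)\Big].
\end{equation}
The right-hand side does not involve $f_0$. The coordinates $j\in[d]$ thus form a closed system, which is the one of \cite{KLM} (see Remark~\ref{rem:phi}).

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item[(i)] For every $t\geqslant0$,
\[
\ee\Big[\prod_{i=1}^d z_i^{Q_i(t)}e^{-s_i\lambda_i(t)}\Big]
=\prod_{j=1}^d\exp\Big(-\lambda_{j,\infty}(t+s_j)+\lambda_{j,\infty}\int_0^t\cG_j(u)\dd u\Big).
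\]
\item[(ii)] $\cG=\phi(\cG)$.
\item[(iii)] For every $f\in\mathbb F$, every $j$ and every $u\geqslant0$,
\[
|\phi^n(f)_j(u)-\cG_j(u)|\leqslant2\,\pp_{j,u}(\cZ_n\neq\emptyset)\longrightarrow0\qquad(n\to\infty).
\]
In particular, $\cG$ is the only fixed point in $\mathbb F$.
For $j\in[d]$ the error is at most $2\sum_m(H^n)_{mj}$, uniformly in $f,u,\bm s,\bm z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Give each event the weight
\[
w_e=z_{j_e}^{\bm 1_{\{J_e>u_e\}}}\exp\Big(-\sum_{m=1}^d s_mB_{m,e}\,g_{mj_e}(u_e)\Big)\in[-1,1],
\]
so that $\cG_j(u)=\ee_{j,u}[\Pi]$, where $\Pi=\prod_{e\in\cC}w_e$.
We claim that for any measurable function $F$ of the observed cluster with $|F|\leqslant1$,
\begin{equation}\label{eq:step}
\ee_{j,u}\Big[w_o\prod_{c\in\cZ_1}F(\cC_c)\Big]=\phi(\bar F)_j(u),
\qquad\text{where }\bar F_m(v)=\ee_{m,v}[F].
\end{equation}
Indeed, the subclusters are conditionally independent, so each $F(\cC_c)$ may be replaced by $\bar F(c)$.
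Given the mark of $o$, its children in component $m$ form a Poisson process with the finite intensity measure $\kappa(\mathrm dv)=B_{m,o}\,g_{mj}(v)\dd v$ on $[0,u]$.
The product of $\bar F$ over them therefore has mean
\[
e^{-\kappa([0,u])}\sum_{k\geqslant0}\frac1{k!}\Big(\int_0^u\bar F_m(u-v)\,\kappa(\mathrm dv)\Big)^k
=\exp\Big(-B_{m,o}\big(g_{mj}*(1-\bar F_m)\big)(u)\Big).
\]
Take the product over $m$, multiply by $w_o$, and average over the mark. This gives \eqref{eq:step}.

Since $\Pi(\cC)=w_o\prod_{c\in\cZ_1}\Pi(\cC_c)$, the choice $F=\Pi$ proves (ii).
The coordinate $j=0$ of (ii) is (i).

For (iii), cut the cluster at generation $n$ and put $f$ on the cut:
\[
\Pi_n=\prod_{e\in\cZ_0\cup\dots\cup\cZ_{n-1}}w_e\ \prod_{e\in\cZ_n}f(e).
\]
Then $\Pi_0=f(o)$ and $\Pi_{n+1}(\cC)=w_o\prod_{c\in\cZ_1}\Pi_n(\cC_c)$. By \eqref{eq:step} and induction,
\begin{equation}\label{eq:iterate}
\phi^n(f)_j(u)=\ee_{j,u}[\Pi_n].
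\end{equation}
Both $\Pi_n$ and $\Pi$ lie in $[-1,1]$, and they are equal when $\cZ_n$ is empty.
This is the bound in (iii). It tends to zero because $\cC$ is finite, and its uniform version is \eqref{eq:size}.
\end{proof}

\subsection{Remarks}

\begin{remark}\label{rem:phi}
Eqn.~\eqref{eq:phi} is the form of $\phi$ used in the Appendix of \cite{KLM}.
In Section 4.1 of that paper, the expectation involving $B_{mj}$ is instead split into two, one for each term in braces.
The two forms agree if $\bm s=\bm 0$ or the jumps are deterministic.
In general, only \eqref{eq:phi} has $\cG$ as a fixed point, because the same jump both raises the intensity and produces children.

For example, take $d=1$, $z_1=1$, $s_1>0$, $g_{11}(v)=e^{-v}$, and a non-constant $B=B_{11}$ with mean below one.
Then $\cG_1<1$, so for $u>0$ both $a=s_1g_{11}(u)$ and $b=(g_{11}*(1-\cG_1))(u)$ are positive.
Strictly decreasing functions of $B$ are positively correlated, whence
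\[
\cG_1(u)=\ee\big[e^{-aB}e^{-bB}\big]>\ee\big[e^{-aB}\big]\,\ee\big[e^{-bB}\big].
\]
Our proof covers the split mapping too: use independent copies of the $B_{m,e}$ in the weights $w_e$.
Its iterates converge with the same bound, to the transform of that modified model.
\end{remark}

\begin{remark}
The bound in (iii) is sharp up to the factor $2$.
For $\bm s=\bm 0$, $\bm z=\bm 1$ and $f\equiv0$, Eqn.~\eqref{eq:iterate} shows that the error equals $\pp_{j,u}(\cZ_n\neq\emptyset)$.
Stability served only to make the observed clusters finite, so convergence holds whenever they are, and this example shows that finiteness is necessary.
If $\sum_m\ee[B_{mj}]g_{mj}\leqslant M$ for all $j\in[d]$, induction gives $\ee_{j,u}|\cZ_n|\leqslant(Mu)^n/n!$ for these $j$, and hence a factorial rate.
\end{remark}

\begin{remark}
If each $f_m(v)$ is the joint transform of a random vector, then so is each iterate.
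To see this, attach independent copies of these vectors to the events of $\cZ_n$ in \eqref{eq:iterate}.
The invariance property established in \cite{KLM} is thus a by-product of the proof.
\end{remark}

\section{Tail Probabilities}\label{sec:tail}

We now deduce the power-law asymptotics from Theorem~\ref{thm:main}(ii), treating $Q_i(t)$ and $\lambda_i(t)$ together.

\subsection{Power-law tails and renewal equations}

Write $Y\in{\rm APT}(C,\gamma)$ if $x^\gamma\,\pp(Y>x)\to C>0$ as $x\to\infty$, and put
\[
\Psi(x)=e^{-x}-1+x,\qquad
\omega=\int_0^\infty(1-e^{-x})\,x^{-\gamma}\dd x=-\Gamma(1-\gamma)\qquad(1<\gamma<2).
\]
The one result we quote is the Tauberian theorem \cite[Theorem 8.1.6]{BGT87}, which is also used in \cite{KLM}:
if $Y\geqslant0$ has finite mean, $1<\gamma<2$, $C>0$, and $\ee[\Psi(\theta Y)]\sim\omega C\theta^\gamma$ as $\theta\downarrow0$, then $Y\in{\rm APT}(C,\gamma)$.

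For each $m,j\in[d]$, suppose that either $B_{mj}\in{\rm APT}(C_{mj},\gamma_{mj})$ with $\gamma_{mj}>1$, or $B_{mj}\equiv0$.
In the first case we draw an edge $j\to m$. In the second we may set $g_{mj}\equiv0$.
Fix $i\in[d]$ and $t>0$. Let $A$ consist of $i$ and all components with a path to $i$, and put
\[
\gamma=\min\{\gamma_{mj}: m\in A,\ j\to m\}.
\]
This is the index $\bar\gamma_i$ of \cite{KLM}.
Set $c_{mj}=C_{mj}$ for the edges attaining this minimum, and $c_{mj}=0$ for all other pairs, including those with $j=0$.

Let $X=\sum_{e\in\cC}a_e$, where $a_e$ is the value at the component, age and mark of $e$ of
\[
a_j(u)=\bm 1_{\{j=i,\ J_j>u\}}\quad(\text{case }Q),\qquad\text{or}\qquad
a_j(u)=B_{ij}\,g_{ij}(u)\quad(\text{case }\lambda).
\]
Under $\pp_{0,t}$, the variable $X$ is $Q_i(t)$ or $\lambda_i(t)$, respectively.
Define $R_j(u)=\ee_{j,u}[X]$ and
\[
k_{mj}=\begin{cases}g_{mj}*R_m&(\text{case }Q),\\ g_{mj}*R_m+\bm 1_{\{m=i\}}\,g_{ij}&(\text{case }\lambda).\end{cases}
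\]
Thus $k_{mj}(u)$ is the mean contribution to $X$ of one unit of a jump $B_{mj}$ of age $u$.
Finally, put
\[
b_j=\sum_{m=1}^d c_{mj}\,k_{mj}^{\gamma},\qquad \bar R_j(u)=\ee_{j,u}\Big[\sum_{e\in\cC}b(e)\Big].
\]
Summing over generations shows that $R$ and $\bar R$ are the minimal non-negative solutions of the renewal equations
\begin{equation}\label{eq:renewal}
R_j=\ee[a_j]+\sum_{m=1}^d\ee[B_{mj}]\,g_{mj}*R_m,\qquad
\bar R_j=b_j+\sum_{m=1}^d\ee[B_{mj}]\,g_{mj}*\bar R_m .
\end{equation}
Taking $j=0$, the mean of $X$ under $\pp_{0,t}$ is $\sum_{m}\lambda_{m,\infty}\int_0^tR_m(u)\dd u$, plus $\lambda_{i,\infty}$ in case $\lambda$.

\begin{theorem}\label{thm:tail}
Let $\gamma\in(1,2)$, and let $X$ be $Q_i(t)$ or $\lambda_i(t)$.
In case $\lambda$, assume that $g_{ij}\in L^\gamma[0,t]$ for all $j\in[d]$. Then
\[
\bar C=\bar R_0(t)=\sum_{j=1}^d\lambda_{j,\infty}\int_0^t\bar R_j(u)\dd u
\]
is finite, and
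\begin{equation}\label{eq:expansion}
\ee\big[e^{-\theta X}\big]-1+\theta\,\ee[X]=\big(\omega\bar C+o(1)\big)\,\theta^\gamma\qquad(\theta\downarrow0).
\end{equation}
The same holds with $z^X$ and $1-z$ in place of $e^{-\theta X}$ and $\theta$, as $z\uparrow1$.
If $\bar C>0$, then $X\in{\rm APT}(\bar C,\gamma)$.
This is so whenever $\int_0^\varepsilon g_{mj}(v)\dd v>0$ for all edges $j\to m$ and all $\varepsilon>0$, and, in case $Q$, $\pp(J_i>0)>0$.
\end{theorem}

\subsection{An exact identity and its limit}

For $\theta>0$, put
\[
h_j(u)=\ee_{j,u}\big[1-e^{-\theta X}\big],\qquad
W_j(u)=\theta a_j(u)+\sum_{m=1}^dB_{mj}\,(g_{mj}*h_m)(u).
\]
Let $W_e$ be the value of $W_j(u)$ at the component, age and mark of $e$.

\begin{lemma}\label{lem:identity}
If $\ee_{0,t}[X]<\infty$, then $\ee_{0,t}[\Psi(\theta X)]=\ee_{0,t}\big[\sum_{e\in\cC}\Psi(W_e)\big]$.
\end{lemma}

\begin{proof}
We compute the finite number $\Sigma=\ee_{0,t}[\sum_eh(e)]$ in two ways, each time summing generation by generation.
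Theorem~\ref{thm:main}(ii), with $z_i=e^{-\theta}$ or $s_i=\theta$ and all other arguments trivial, says that $h_j(u)=\ee[1-e^{-W_j(u)}]$.
Since each event draws a fresh mark,
\[
\Sigma=\ee_{0,t}\Big[\sum_e\big(1-e^{-W_e}\big)\Big].
\]
On the other hand, every event except $o$ has exactly one parent.
Given the component, age and mark of $e$, the sum of $h$ over its children has mean $W_e-\theta a_e$. Hence
\[
\Sigma=h_0(t)+\ee_{0,t}\Big[\sum_eW_e\Big]-\theta\,\ee_{0,t}[X].
\]
Subtract the two expressions, and use $\theta\,\ee_{0,t}[X]-h_0(t)=\ee_{0,t}[\Psi(\theta X)]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
\emph{Integrability.}
For $j,m\in[d]$, let $\mu_{jm}$ be the mean measure of the times of the component-$j$ events in a cluster of component $m$. It is finite by \eqref{eq:size}.
We have $R_m=\sum_j\ee[a_j]*\mu_{jm}$, and convolution with a finite measure preserves $L^\gamma[0,t]$.
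So $R_m$ and $k_{mj}$ lie in $L^\gamma[0,t]$.
Integrating over the arrival times of the immigrants gives, for any measurable $y\geqslant0$,
\[
\ee_{0,t}\Big[\sum_ey(e)\Big]=y_0(t)+\sum_{j=1}^d\int_0^t\nu_j(u)\,y_j(u)\dd u,
\qquad
\nu_j(u)=\sum_{m=1}^d\lambda_{m,\infty}\,\mu_{jm}([0,t-u]).
\]
Each $\nu_j$ is bounded, so $\ee[X]$ and $\bar C=\sum_j\int_0^t\nu_j(u)b_j(u)\dd u$ are finite. Lemma~\ref{lem:identity} now reads
\begin{equation}\label{eq:exact}
\ee[\Psi(\theta X)]=\Psi(W_0(t))+\sum_{j=1}^d\int_0^t\nu_j(u)\,\ee[\Psi(W_j(u))]\dd u .
\end{equation}

\emph{The limit.}
By monotone convergence, $h_m/\theta\uparrow R_m$ as $\theta\downarrow0$.
With \eqref{eq:renewal}, this gives $\ee[W_j(u)]\leqslant\theta R_j(u)$.
As $W_0(t)$ is deterministic and $\Psi(x)\leqslant x^2$, the first term in \eqref{eq:exact} is $O(\theta^2)$.

Fix $j\in[d]$ and $u$. For $m\notin A$ we have $R_m\equiv0$, so
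\[
W_j(u)=\theta\alpha+\sum_{m\in A}y_mB_{mj}.
\]
Here $\alpha=a_j(u)$ in case $Q$ and $\alpha=0$ in case $\lambda$, and the $y_m$ are deterministic with $y_m/\theta\uparrow k_{mj}(u)$.
The summands are independent, and each has mean at most $\theta R_j(u)$.
Apply repeatedly the identity
\[
\Psi(x+x')=\Psi(x)+\Psi(x')+(1-e^{-x})(1-e^{-x'}),
\]
together with the subadditivity of $1-e^{-x}$ and the bound $1-e^{-x}\leqslant\min\{1,x\}$.
There are at most $d^2$ pairs of summands, so
\begin{equation}\label{eq:cross}
0\leqslant\ee[\Psi(W_j(u))]-\sum_{m\in A}\ee[\Psi(y_mB_{mj})]\leqslant\theta^2+d^2\min\{1,\theta R_j(u)\}^2 .
\end{equation}
For $m\in A$, the function $x^\gamma\,\pp(B_{mj}>x)$ is bounded and tends to $c_{mj}$. Therefore
\[
y^{-\gamma}\,\ee[\Psi(yB_{mj})]=\int_0^\infty(1-e^{-x})\,y^{-\gamma}\,\pp(B_{mj}>x/y)\dd x
\]
is bounded by a constant $K$ for all $y>0$, and tends to $\omega c_{mj}$ as $y\downarrow0$.
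By \eqref{eq:cross}, $\theta^{-\gamma}\ee[\Psi(W_j(u))]\to\omega b_j(u)$ for almost every $u\in[0,t]$.
Since $\min\{1,x\}^2\leqslant x^\gamma$, for $\theta\leqslant1$ this ratio is at most the integrable function
\[
1+d^2R_j(u)^\gamma+K\sum_{m\in A}k_{mj}(u)^\gamma .
\]
Dominated convergence in \eqref{eq:exact} proves \eqref{eq:expansion}.
The version in $z=e^{-\theta}$ follows from $1-z=\theta+O(\theta^2)$, and the tail follows from the Tauberian theorem.

\emph{Positivity.}
Take an edge $j\to m$ with $c_{mj}>0$, and extend it to a path ending at $i$.
By \eqref{eq:renewal}, $k_{mj}$ is at least a positive multiple of the convolution of the decay functions along this path, further convolved with $\pp(J_i>\cdot\,)$ in case $Q$.
Each factor has positive integral over every interval $[0,\varepsilon]$, and hence so does the convolution.
Thus $\bar C\geqslant\lambda_{j,\infty}\int_0^tb_j(u)\dd u>0$.
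\end{proof}

\begin{remark}\label{rem:tail}
The statement in \cite{KLM} has no side conditions, but some are needed.
If all $g_{mj}$ vanish on $[0,t]$, then $Q_i(t)$ is Poisson and $\lambda_i(t)$ is constant. If $J_i\equiv0$, then $Q_i(t)=0$.
If $d=1$ and $g_{11}(v)$ is a multiple of $v^{-\beta}$ near $0$, with $1/\gamma<\beta<1$, then an immigrant arriving just before $t$ makes $\pp(\lambda_1(t)>x)$ at least of order $x^{-1/\beta}$, which is heavier than $x^{-\gamma}$.

The constants also differ from the printed ones.
The sums over source components in \cite{KLM} are restricted to those $j$ with some $c_{mj}>0$, whereas components upstream of these contribute too.
For instance, let $i=2$, let the only edges be $1\to2$ and $2\to2$, with $\gamma_{21}>\gamma_{22}$, and let their decay functions and the sojourn times be positive.
Then $b_1\equiv0$, but $\bar R_1=\ee[B_{21}]\,g_{21}*\bar R_2$ is positive on $(0,t]$.
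In case $\lambda$, the direct term $g_{ij}$ belongs inside the $\gamma$-th power in $b_j$, and the mean includes the base rate.
\end{remark}

\section{Conclusions}\label{sec:concl}

The exact analysis of the multivariate Hawkes population process reduces to Eqn.~\eqref{eq:step}.
Applied to the whole cluster, it yields the fixed point and the transform formula.
Applied to the cut cluster, it yields the iterates and their error.
The tail asymptotics need one further identity, Lemma~\ref{lem:identity}, which splits the remainder of the Laplace transform into contributions of single events.
Both arguments rely on the independence of subclusters, and hence on the linearity of the intensity.

\appendix

\section{The Intensity-Based Definition}

The proofs above use Definition~\ref{def:cluster}.
For completeness, we check that Theorem~\ref{thm:main}(i) also holds for a process specified only through its intensity, without appeal to \cite{HO74}.
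We use the standard exponential martingale; cf.\ \cite{B16,HX24}.

Let $\pi_j$ be the law of the mark in component $j$.
Consider any non-explosive marked point process $(N_j)_{j\in[d]}$ on $(0,\infty)$, without simultaneous events, whose compensator is $\lambda_j(r)\dd r\,\pi_j(\mathrm d\xi)$, with $\lambda_j$ as in \eqref{eq:model}.
Fix $t$. For $r\leqslant t$ and $\xi=(J,B_1,\dots,B_d)$, put
\[
v_j(r,\xi)=z_j^{\bm 1_{\{J>t-r\}}}\exp\Big(-\sum_{m=1}^dB_m\big\{s_mg_{mj}+g_{mj}*(1-\cG_m)\big\}(t-r)\Big).
\]
By Theorem~\ref{thm:main}(ii), $\int v_j(r,\xi)\,\pi_j(\mathrm d\xi)=\cG_j(t-r)$. Hence, with $\xi_e$ the mark of $e$, the process
\[
M(r)=e^{L(r)}\prod_{T_e\leqslant r}v_{j_e}(T_e,\xi_e),\qquad
L(r)=\sum_{m=1}^d\int_0^r\big(1-\cG_m(t-x)\big)\lambda_m(x)\dd x,
\]
satisfies
\[
\mathrm dM(r)=M(r-)\sum_{j=1}^d\int\big(v_j(r,\xi)-1\big)\big(N_j(\mathrm dr,\mathrm d\xi)-\lambda_j(r)\dd r\,\pi_j(\mathrm d\xi)\big),
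\]
and is a local martingale.
Put $\ell=\sum_m\lambda_{m,\infty}\int_0^t(1-\cG_m(u))\dd u$. Substituting \eqref{eq:model} and using $1-\cG_m\geqslant0$, we get
\[
L(r)\leqslant\ell+\sum_{T_e\leqslant r}\sum_{m=1}^dB_{m,e}\big(g_{mj_e}*(1-\cG_m)\big)(t-T_e),
\]
with equality at $r=t$. So $|M|\leqslant e^\ell$, and almost surely
\[
M(t)=e^\ell\prod_{i=1}^dz_i^{Q_i(t)}e^{-s_i(\lambda_i(t)-\lambda_{i,\infty})}.
\]
A bounded local martingale is a martingale, and $\ee[M(t)]=1$ is the formula in Theorem~\ref{thm:main}(i).

\begin{thebibliography}{99}

\bibitem{BLM23} J.~Baars, R.~J.~A. Laeven and M.~Mandjes (2023). Delayed Hawkes birth-death processes. arXiv:2306.12812.

\bibitem{BCW23} F.~Baeriswyl, V.~Chavez-Demoulin and O.~Wintenberger (2023). Tail asymptotics and precise large deviations for some Poisson cluster processes. arXiv:2304.09705.

\bibitem{BD74} N.~H. Bingham and R.~A. Doney (1974). Asymptotic properties of supercritical branching processes I: The Galton--Watson process. \emph{Adv. Appl. Probab.} 6, 711--731.

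\bibitem{BGT87} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels (1987). \emph{Regular Variation}. Cambridge University Press.

\bibitem{BLWZ25} J.~Blanchet, R.~J.~A. Laeven, X.~Wang and B.~Zwart (2025). Tail asymptotics of cluster sizes in multivariate heavy-tailed Hawkes processes. arXiv:2503.01004.

\bibitem{B16} A.~Boumezoued (2016). Population viewpoint on Hawkes processes. \emph{Adv. Appl. Probab.} 48, 463--480.

\bibitem{DT80} A.~De Meyer and J.~L. Teugels (1980). On the asymptotic behaviour of the distributions of the busy period and service time in M/G/1. \emph{J. Appl. Probab.} 17, 802--813.

\bibitem{ER19} O.~El Euch and M.~Rosenbaum (2019). The characteristic function of rough Heston models. \emph{Math. Finance} 29, 3--38. Theorem numbering as in arXiv:1609.02108.

\bibitem{GWZ26} F.~Gao, Y.~Wang and L.~Zhu (2026). Fluctuations, moderate and large deviations about hydrodynamic limits of space-time Hawkes processes. arXiv:2611.08339.

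\bibitem{Ha63} T.~E. Harris (1963). \emph{The Theory of Branching Processes}. Springer.

\bibitem{H71} A.~G. Hawkes (1971). Spectra of some self-exciting and mutually exciting point processes. \emph{Biometrika} 58, 83--90.

\bibitem{HO74} A.~G. Hawkes and D.~Oakes (1974). A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.} 11, 493--503.

\bibitem{HX24} U.~Horst and W.~Xu (2024). Functional limit theorems for Hawkes processes. arXiv:2401.11495.

\bibitem{KK26} S.~Karbach and T.~K. Kloster (2026). Affine pure-jump Volterra fields. arXiv:2609.31102.

\bibitem{KLM} R.~Karim, R.~J.~A. Laeven and M.~Mandjes (2021). Exact and asymptotic analysis of general multivariate Hawkes processes and induced population processes. arXiv:2106.03560.

\bibitem{KSBM18} D.~T. Koops, M.~Saxena, O.~J. Boxma and M.~Mandjes (2018). Infinite-server queues with Hawkes input. \emph{J. Appl. Probab.} 55, 920--943.

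\bibitem{MR05} J.~M{\o}ller and J.~G. Rasmussen (2005). Perfect simulation of Hawkes processes. \emph{Adv. Appl. Probab.} 37, 629--646.

\bibitem{VSS25} B.~Vieille, R.~Senoussi and S.~Soubeyrand (2025). Functional Laplace transform of a multivariate Hawkes process, subsequent characteristics, and numerical approximations. arXiv:2507.15370.

\end{thebibliography}

\end{document}
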